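\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kbar}{\overline{k}}
\newcommand{\OO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calX}{\mathcal X}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
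\DeclareMathOperator{\Proj}{Proj}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[]{Mordell--Weil lattices with prescribed height pairing and Galois action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive definite rational lattice is a Mordell--Weil lattice. Given such a lattice with an action of the absolute Galois group of a field $k$ of characteristic $0$, we construct a curve over $k(t)$, with absolutely simple Jacobian, whose Mordell--Weil lattice over $\kbar(t)$ is the given one. The isometry respects the Galois action and involves no rescaling.

If the pairing may be multiplied by an integer, then the whole Mordell--Weil group, torsion included, can be prescribed as a Galois module. The curves are complete intersections in cyclic covers of linear sections of toric varieties.
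\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{S:intro}

This paper determines which lattices, and which Galois actions on them, come from the points of Jacobians over a rational function field of characteristic $0$. By a \defi{lattice} we mean a free abelian group of finite positive rank with a positive definite symmetric bilinear form taking values in $\QQ$. A \defi{Galois lattice} over a field $k$ is a lattice on which $\Gal(\kbar/k)$ acts continuously by isometries.

Let $C$ be a curve over $k(t)$ whose Jacobian $J$ has no constant part over $\kbar(t)$. By the Lang--N\'eron theorem the group $J(\kbar(t))$ is finitely generated. The N\'eron--Tate height pairing of the principal polarization is rational valued and positive definite on $J(\kbar(t))/J(\kbar(t))_\tors$; our normalization is recalled in \S\ref{SS:height}. When this quotient is nonzero it is therefore a Galois lattice, the \defi{Mordell--Weil lattice} of $J$.

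The inverse problem asks which Galois lattices arise in this way. We prove that they all do.

\begin{thm} \label{T:lattice}
Let $k$ be a field of characteristic $0$ and let $L$ be a Galois lattice over $k$. There is a curve over $k(t)$ whose Jacobian $J$ has the following properties:
\begin{enumerate}
\item the endomorphism ring of $J$ over an algebraic closure of $k(t)$ is $\ZZ$, so that $J$ is absolutely simple;
\item the group $J(\kbar(t))$ is finitely generated, and there is a $\Gal(\kbar/k)$-equivariant isometry
\[
J(\kbar(t))/J(\kbar(t))_\tors \cong L.
\]
\end{enumerate}
\end{thm}

\begin{remark} \hfill
\begin{enumerate}
\item
Mordell--Weil lattices were introduced by Elkies and Shioda; see \cite{Shi90} for elliptic curves and \cite{Shi99} for higher genus. The earlier realization results that we know of concern particular lattices or particular classes of surfaces. Oguiso and Shioda \cite{OS91} listed the lattices of rational elliptic surfaces. Fibrations of higher genus were studied by Saito and Sakakibara \cite{SS94} on rational surfaces, and by Shioda \cite{Shi15} on Fermat surfaces. The closest precedent for Theorem~\ref{T:lattice} is Shioda's theorem \cite{Shi91} that all $W(E_8)$-extensions of $\QQ$ are split off by Mordell--Weil lattices of type $E_8$.
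\item
Rohrlich \cite{Roh97} considers the related problem of realizing Galois representations in Mordell--Weil groups of elliptic curves over number fields. If one admits arbitrary abelian varieties and forgets the pairing, then Galois modules can be realized by twisting powers of an elliptic curve of rank one, as in \cite{MRS07}. The content of Theorem~\ref{T:lattice} is that $J$ is an absolutely simple Jacobian and that its canonical pairing is the prescribed one.
\item
Our curves have large genus, depending on $L$, and we do not claim that they have a $k(t)$-point. In particular we prove nothing about elliptic curves.
\end{enumerate}
\end{remark}

\subsection{Mordell--Weil groups}

Theorem~\ref{T:lattice} does not specify the torsion subgroup. We can specify it as well, at the price of rescaling the pairing.

\begin{thm} \label{T:group}
Let $k$ be a field of characteristic $0$. Let $M$ be an infinite, finitely generated abelian group with a continuous action of $\Gal(\kbar/k)$, and let $b$ be a form that makes $M/M_\tors$ a Galois lattice. For every sufficiently divisible integer $n\geq 1$, there is a curve over $k(t)$ whose Jacobian $J$ has geometric endomorphism ring $\ZZ$ and admits an isomorphism of Galois modules
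\[
J(\kbar(t)) \cong M
\]
taking the height pairing to $nb$.
\end{thm}

We do not know whether one can always take $n=1$ in Theorem~\ref{T:group}.

\subsection{The Leech lattice}

Let $\Or(L)$ be the isometry group of a lattice $L$. The following is a special case of Theorem~\ref{T:lattice}.

\begin{cor} \label{C:maximal}
Let $L$ be a lattice, and let $K/k$ be a Galois extension of fields of characteristic $0$ with group $\Or(L)$. Then $L$ is the Mordell--Weil lattice of an absolutely simple Jacobian over $k(t)$, in such a way that $\Gal(\kbar/k)\to \Or(L)$ is surjective with kernel $\Gal(\kbar/K)$.
\end{cor}

Every finite group is a Galois group over some number field. Hence the Leech lattice, with minimal norm $4$, is the Mordell--Weil lattice of a Jacobian over $k(t)$, for a number field $k$, with Galois acting through the whole Conway group $\mathrm{Co}_0$. With the trivial Galois action it occurs over $\QQ(t)$. Elkies \cite{Elk97} obtained this lattice from an elliptic curve in characteristic $2$.

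\subsection{Overview}

Both theorems come from one construction. In \S\ref{S:background} we state the Lefschetz and Bertini theorems that it uses, together with a specialization lemma.

In \S\ref{S:ambient} we build a smooth projective variety $W$ over $k$ with geometric Picard group $\ZZ\oplus M$. Our curves are cut out in $W$ by equations whose coefficients are polynomials in $t$. If the $j$-th equation has degree $e_j$ in $t$, then the height pairing on $M$ is $\sum_j e_jQ_j$, where the forms $Q_j$ are intersection numbers on $W$. These are given by an explicit integral (Lemma~\ref{L:integral}). We study that integral beforehand, in \S\ref{S:forms}, and show that $W$ can be chosen so that $b$ is a positive combination of the $Q_j$. This leads to Theorem~\ref{T:group}.

To remove the factor $n$, we pass in \S\ref{S:covers} to a cyclic cover of $W$ of degree $N$ on which \emph{every} divisor class of $W$ becomes divisible by $N$. Pulling back multiplies the pairing by $N$, and dividing the classes by $N$ divides it by $N^2$. The net effect is to divide the pairing by $N$.

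In \S\ref{S:curves} we find equations over $k$ for which no unwanted divisor classes or endomorphisms appear. The theorems are deduced in \S\ref{S:proofs}.

\subsection*{Notation}
All fields have characteristic $0$. We write $\Gamma=\Gal(\kbar/k)$, and all actions of $\Gamma$ are continuous. A \defi{variety} is geometrically integral, and a \defi{curve} over a field is a smooth projective variety of dimension $1$ unless we say otherwise. For a normal variety $Y$ we write $Y_\sm$ for the smooth locus and $\Cl(Y)=\Pic(Y_\sm)$ for the Weil divisor class group.

From \S\ref{S:forms} on, we fix $(M,b)$ as in Theorem~\ref{T:group}. We set $V=M\otimes\QQ$ and $r=\dim V$, and regard $b$ as a form on $V$.

\section{Background on divisor classes} \label{S:background}

\subsection{The height pairing} \label{SS:height}

Let $C$ be a curve over $\kbar(t)$ with Jacobian $J$, and let $\widetilde X\to\PP^1_{\kbar}$ be a smooth projective surface with generic fiber $C$. By Tsen's theorem, $J(\kbar(t))$ is the group of divisor classes of degree $0$ on $C$. Each such class $x$ extends to a class $D_x\in\Pic(\widetilde X)\otimes\QQ$ that is orthogonal to all components of all fibers. The \defi{height pairing} is
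\[
\langle x,y\rangle=-(D_x\cdot D_y).
\]
It does not depend on the choices made, and it is the N\'eron--Tate pairing \cite{Hri85}. The normalization is that of \cite{Shi90, Shi99}.

\subsection{Lefschetz and Bertini theorems} \label{SS:Lefschetz}

Let $Y$ be a normal projective variety over an algebraically closed field, with resolution $\widetilde Y$. Then $\Cl(Y)$ is the quotient of $\Pic(\widetilde Y)$ by the classes of the exceptional divisors. So $\Cl(Y)$ is finitely generated if and only if $H^1(\widetilde Y,\OO)=0$. In that case $\Cl(Y)$ is unchanged by extending the algebraically closed ground field. Over $\CC$, finite generation already follows if $\Cl(Y)\otimes\QQ$ has finite dimension.

\begin{thm}[Ravindra--Srinivas] \label{T:RS}
Let $Y$ be a normal closed subvariety of a projective space over an algebraically closed field, and consider the restriction map $\Cl(Y)\to\Cl(Z)$ to a hyperplane section $Z$.
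\begin{enumerate}
\item For general $Z$, it is bijective if $\dim Y\geq 4$, and it is injective with finitely generated cokernel if $\dim Y=3$.
\item If the ground field is $\CC$, $\dim Y=3$, and $\omega_Y(1)$ is globally generated, then it is bijective for very general $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Theorem 1]{RS06} and \cite[Theorem 1]{RS09}.
\end{proof}

\begin{thm}[Benoist] \label{T:Benoist}
Let $Y$ be a closed subvariety of dimension at least $2$ of a projective space. The cubic forms whose zero scheme in $Y$ fails to be geometrically irreducible and generically reduced of codimension $1$ make up a closed set of codimension at least $2$ in the space of cubic forms.
\end{thm}
\begin{proof}
By \cite[Th\'eor\`emes 0.1 and 0.4]{Ben11} the set is closed, of codimension at least $\binom{\dim Y+2}{3}-\dim Y$.
\end{proof}

\subsection{Specialization}

The next lemma lets us replace a very general complex point by a rational point at which the Galois action is as large as possible. The argument is due to Serre, Terasoma \cite{Ter85} and Andr\'e \cite{And96}. Ji \cite{Ji21} also uses specialization of N\'eron--Severi groups to control class groups over countable fields.

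\begin{lemma} \label{L:specialization}
Let $k\subseteq\CC$ be a finitely generated field, let $U$ be a dense open subset of an affine space over $k$, and consider finitely many smooth projective families of varieties over $U$. There is a point $s\in U(k)$ with the following property. For each of the families $Y\to U$ and each $s'\in U(\CC)$, parallel transport of $H^2(\,\cdot\,,\ZZ)$ along any path from $s$ to $s'$ maps $\NS(Y_{s,\CC})$ into $\NS(Y_{s'})$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the image of the \'etale fundamental group of $U$ in its action on the sum of the groups $H^2(\,\cdot\,,\QQ_\ell(1))$ of the geometric fibers. It is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. By Hilbert's irreducibility theorem there is thus a point $s\in U(k)$ for which $\Gamma\to\Pi$ is surjective \cite[\S10.6]{Ser97}.

A class in $\NS(Y_{s,\CC})=\NS(Y_{s,\kbar})$ has a finite orbit under $\Gamma$. Its image in rational cohomology therefore has a finite orbit under $\Pi$, and hence under $\pi_1(U(\CC),s)$. By the theorem of the fixed part \cite[\S4.1]{Del71}, applied on a finite \'etale cover of $U_\CC$, all its transports are of type $(1,1)$. They are algebraic by the Lefschetz theorem on $(1,1)$-classes.
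\end{proof}

\section{Quadratic forms} \label{S:forms}

We will need to write $b$ as a positive combination of certain integrals. This section, which involves no geometry, shows that this is possible.

Let $A$ and $B$ be nonempty finite $\Gamma$-sets, and put
\begin{equation} \label{E:d and m}
d=2|B|+2,\qquad m=d+r+1.
\end{equation}
A \defi{configuration} is a pair of equivariant maps $a\colon A\to V_\RR$ and $v\colon B\to V_\RR$ such that every $v_\beta$ lies in the interior of the convex hull of the points $\pm a_\alpha$. In particular the $a_\alpha$ span $V_\RR$. For $\xi$ in the dual space $V_\RR^*$, set
\[
w(\xi)=\prod_{\alpha\in A}\bigl(1+\xi(a_\alpha)^2\bigr)^{-m},\qquad
\theta(\xi)=\prod_{\beta\in B}\bigl(1+\xi(v_\beta)^2\bigr).
\]
We have $w(\xi)=O((1+|\xi|^2)^{-m})$, locally uniformly in $a$. So polynomials of degree at most $d+1$ are integrable against $w(\xi)\,d\xi$. Define positive definite forms on $V_\RR$ by
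\begin{equation} \label{E:forms}
Q_0(x,y)=\int \xi(x)\xi(y)\,\theta(\xi)w(\xi)\,d\xi,\qquad
Q_\beta(x,y)=\int \frac{\xi(x)\xi(y)}{1+\xi(v_\beta)^2}\,\theta(\xi)w(\xi)\,d\xi .
\end{equation}
They depend continuously on the configuration. The group $\Gamma$ fixes $Q_0$ and permutes the $Q_\beta$.

\begin{definition}
A configuration is \defi{adapted} to $b$ if $Q_0$ and the $Q_\beta$ span the space of symmetric bilinear forms on $V_\RR$, and $b$ is a linear combination of them with all coefficients positive.
\end{definition}

Being adapted to $b$ is an open condition. If $g\in\GL(V_\RR)$ commutes with $\Gamma$, then a change of variables shows that each form $Q^g$ of the configuration $(ga,gv)$ is related to the corresponding form $Q$ of $(a,v)$ by
\begin{equation} \label{E:transform}
Q^g(gx,gy)=|\det g|^{-1}Q(x,y).
\end{equation}
In particular, a positive multiple of an adapted configuration is adapted.

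\begin{prop} \label{P:weights}
There are finite $\Gamma$-sets $A$, $B$ and equivariant maps $a\colon A\to M$, $v\colon B\to V$ such that
\begin{enumerate}
\item the differences $a_\alpha-a_{\alpha'}$ generate $M$;
\item the induced maps to $V_\RR$ form a configuration adapted to $b$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A_0$ be a finite $\Gamma$-stable generating set of $M$, and let $A=A_0\times\{0,1\}$. Let $B$ be a finite $\Gamma$-stable subset of $V$ such that the functions $\xi(\beta)^2$, for $\beta\in B$, span the quadratic forms on $V_\RR^*$. We start with
\[
a_{(x,0)}=a_{(x,1)}=x,\qquad v_\beta=\varepsilon\beta ,
\]
which is a configuration for small $\varepsilon>0$. As $\varepsilon\to0$,
\[
\varepsilon^{-2}(Q_0-Q_\beta)(x,y)\longrightarrow \int \xi(x)\xi(y)\,\xi(\beta)^2\,w(\xi)\,d\xi .
\]
The pairing $(q,q')\mapsto\int qq'w\,d\xi$ on quadratic forms on $V^*_\RR$ is positive definite. Hence these limits span the symmetric bilinear forms on $V_\RR$. Fix a rational $\varepsilon$ so small that $Q_0$ and the $Q_\beta$ span them too.

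The form $b_0=Q_0+\sum_\beta Q_\beta$ is positive definite and $\Gamma$-invariant. Write $b_0(x,y)=b(\tau x,y)$. The operator $\tau$ is self-adjoint and positive for $b$, and it commutes with $\Gamma$. Its positive square root $g$ commutes with $\Gamma$ and satisfies $b(gx,gy)=b_0(x,y)$. By \eqref{E:transform}, the configuration $(ga,gv)$ is adapted to $b$. Since $\End_\Gamma(V)$ is dense in $\End_\Gamma(V_\RR)$, it stays adapted when we replace $g$ by a nearby element of $\End_\Gamma(V)$, which we again call $g$.

For every sufficiently divisible integer $\nu$, the map $\nu g$ is induced by a $\Gamma$-endomorphism $g_\nu$ of $M$. (If $e$ kills $M_\tors$, then multiplication by $e$ defines an equivariant map $M/M_\tors\to M$.) Put
\[
a'_{(x,0)}=g_\nu(x),\qquad a'_{(x,1)}=g_\nu(x)+x,\qquad v'_\beta=\nu gv_\beta .
\]
Then (i) holds for $a'$. As $\nu\to\infty$ the pair $\nu^{-1}(a',v')$ tends to $(ga,gv)$, so (ii) holds for $(a',v')$ once $\nu$ is large.
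\end{proof}

\section{The ambient variety} \label{S:ambient}

Fix $(a,v)$ as in Proposition~\ref{P:weights}, with $d$ and $m$ as in \eqref{E:d and m}. Note that $d\geq4$. Let $\Lambda=\ZZ\eta\oplus M$, where $\Gamma$ fixes $\eta$.

\subsection{Construction} \label{SS:construction}

We construct a smooth projective variety with geometric Picard group $\Lambda$. The method is that of the Godeaux--Serre approximations to a classifying space; compare \cite{Tot99}.

Let $\Omega=A\times\{\pm\}\times\{1,\dots,m\}$, and for $\omega=(\alpha,\pm,i)\in\Omega$ put $a_\omega=\pm a_\alpha$. Grade the polynomial ring $R=\kbar[z_\omega:\omega\in\Omega]$ by $\Lambda$, giving $z_\omega$ the degree $\eta+a_\omega$. The grading amounts to an action of the diagonalizable group $T=\Spec\kbar[\Lambda]$ on $\Aff^\Omega$. Let $\calK\subseteq\Lambda_\RR$ be the cone spanned by the degrees. For $\chi\in\Lambda$ in the interior of $\calK$, the quotient
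\[
P_\chi=\Proj\bigoplus_{i\geq0}R_{i\chi}
\]
is a normal projective toric variety of dimension $p=|\Omega|-1-r>d$. We refer to \cite[Chapters 14 and 15]{CLS11} for the theory of these quotients.

Let $Z\subseteq\Aff^\Omega$ be the open set on which, for each pair $(\alpha,\pm)$, at least one of the $m$ corresponding coordinates is nonzero. Its complement has codimension $m$. The degrees generate $\Lambda$ by Proposition~\ref{P:weights}(i), so $T$ acts freely on $Z$. At each point of $Z$ the degrees of the nonzero coordinates span the cone $\calK$, so the point is stable for every $\chi$ as above. Thus the smooth variety $P^\circ=Z/T$ is an open subset of every $P_\chi$.

The direct image of $\OO_Z$ on $P^\circ$ is a sum of line bundles $\bigoplus_{\lambda\in\Lambda}\OO(\lambda)$. Since $Z$ has trivial Picard group and only constant units, $\lambda\mapsto\OO(\lambda)$ is an isomorphism $\Lambda\cong\Pic(P^\circ)$. If $\chi$ is interior to $\calK$, then $\OO(\chi)$ is ample, because a power of it extends to an ample bundle on $P_\chi$.

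Now take $P=P_\eta$. The complement of $P^\circ$ in $P$ has dimension at most
\[
|\Omega|-m-1=p-d-1.
\]
In particular $\Cl(P)=\Lambda$. Let $\Gamma$ act semilinearly on $R$ by $\sigma z_\omega=z_{\sigma\omega}$. This descends $P$, its open set $P^\circ$, and the sheaves $\OO(i\eta)$ to $k$.

Embed $P$ by a very ample multiple $\mu\eta$, and let $W$ be the intersection of $P$ with $p-d$ general hyperplanes defined over $k$. Then $W$ is a smooth projective variety of dimension $d$ contained in $P^\circ$. By Theorem~\ref{T:RS}(i), there is an isomorphism of $\Gamma$-modules
\[
\Pic(W_{\kbar})\cong\Lambda .
\]

\begin{remark} \label{R:descent}
The group $\Gamma$ acts semilinearly on the sheaf of algebras $\bigoplus_\lambda\OO(\lambda)$, with $\sigma$ carrying $\OO(\lambda)$ to $\OO(\sigma\lambda)$. So if $(\lambda_j)$ is an equivariant family indexed by a finite $\Gamma$-set, then $\bigoplus_jH^0(W_{\kbar},\OO(\lambda_j))$ descends to a vector space over $k$. Its $k$-points are the tuples $(F_j)$ with $\sigma F_j=F_{\sigma j}$. They are Zariski dense, and for such a tuple both the common zero scheme and the product of the $F_j$ are defined over $k$. The same applies after pulling back along a $k$-morphism to $W$.
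\end{remark}

\subsection{Intersection numbers}

The following formula is of the type found by Witten \cite{Wit92} and Jeffrey--Kirwan \cite{JK95} for smooth quotients. Since $P$ is singular, we give a proof.

\begin{lemma} \label{L:integral}
There is a constant $\gamma>0$ such that, for all $s_1,\dots,s_d\in\QQ$ and $x_1,\dots,x_d\in V$, the intersection product on $W_{\kbar}$ satisfies
\[
(s_1\eta+x_1)\cdots(s_d\eta+x_d)=\gamma\int\prod_{l=1}^d\bigl(s_l+\ii\,\xi(x_l)\bigr)\,w(\xi)\,d\xi ,
\]
where $\ii=\sqrt{-1}$.
\end{lemma}
\begin{proof}
Both sides are symmetric and multilinear, so it is enough to treat $\eta^{d-\kappa}x^\kappa$ with $x\in V$ and $0\leq\kappa\leq d$. For $s\geq0$ and $y\in V_\RR$, let $f(s,y)$ be the $p$-dimensional volume of the polytope
\[
\Bigl\{(u_\omega)\in\RR_{\geq0}^\Omega : \sum_\omega u_\omega(\eta+a_\omega)=s\eta+y\Bigr\},
\]
normalized so that $f(s,y)\,ds\,dy$ is the image of Lebesgue measure on $\RR^\Omega_{\geq0}$. The function $f$ is homogeneous of degree $p$, is $O(s^p)$, and is continuous off the boundary of $\calK$. By dominated convergence,
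\[
\Phi(y)=\int_0^\infty f(s,y)e^{-s}\,ds
\]
is continuous. Its Fourier transform is $\prod_\omega(1+\ii\,\xi(a_\omega))^{-1}=w(\xi)$. Fourier inversion gives, for a suitable normalization of $d\xi$,
\begin{equation} \label{E:expansion1}
\Phi(\varepsilon x)=\sum_{\kappa=0}^d\frac{\varepsilon^\kappa}{\kappa!}\int(\ii\,\xi(x))^\kappa\,w(\xi)\,d\xi+O(\varepsilon^{d+1}).
\end{equation}

We now compute this expansion geometrically. Choose a closed chamber of the secondary fan on $\calK$ that contains $\eta+ux$ for all small $u\geq0$, and let $\chi$ be interior to it. Then $P_\chi$ is simplicial, with class group $\Lambda$ and with nef cone the chosen chamber. The top self-intersection of a nef class on a toric variety is proportional to the volume of its polytope. So, with a constant $\gamma_1>0$ independent of $x$ and $\chi$,
\[
f(1,ux)=\gamma_1\,\bigl((\eta+ux)^p\bigr)_{P_\chi}\qquad\text{for small }u\geq0 .
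\]
As $f(1,ux)$ is bounded, it follows that
\[
f(1,ux)=\gamma_1\sum_{\kappa=0}^d\binom p\kappa(\eta^{p-\kappa}x^\kappa)_{P_\chi}\,u^\kappa+O(u^{d+1})
\]
uniformly for \emph{all} $u\geq0$. Insert this in $\Phi(\varepsilon x)=\int_0^\infty s^pf(1,\varepsilon x/s)e^{-s}\,ds$. Since $p\geq d+1$, we obtain for $\varepsilon>0$
\begin{equation} \label{E:expansion2}
\Phi(\varepsilon x)=\gamma_1\,p!\sum_{\kappa=0}^d\frac{\varepsilon^\kappa}{\kappa!}(\eta^{p-\kappa}x^\kappa)_{P_\chi}+O(\varepsilon^{d+1}).
\end{equation}

Finally, because $\eta$ lies in the chamber, there is a morphism $P_\chi\to P$ which is an isomorphism over $P^\circ$. It exhibits $W_{\kbar}$ as the intersection of $p-d$ divisors of class $\mu\eta$ in $P_\chi$. Hence $(\eta^{d-\kappa}x^\kappa)_W=\mu^{p-d}(\eta^{p-\kappa}x^\kappa)_{P_\chi}$, and the lemma follows on comparing \eqref{E:expansion1} with \eqref{E:expansion2}.
\end{proof}

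\begin{prop} \label{P:ambient}
There are a $\Gamma$-set $I$ with $d-1$ elements, an equivariant family $(H_j)_{j\in I}$ of ample classes in $\Lambda$, and positive rational numbers $c_j$, constant on $\Gamma$-orbits, such that for all $x,y\in M$:
\begin{enumerate}
\item $x\cdot\prod_{j\in I}H_j=0$;
\item $b(x,y)=-\sum_{j\in I}c_j\,\bigl(x\cdot y\cdot\prod_{l\neq j}H_l\bigr)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I=\{0\}\sqcup(B\times\{\pm\})$. For a sufficiently divisible $\nu$, put $H_0=\nu\eta$ and $H_{(\beta,\pm)}=\nu\eta\pm\nu v_\beta$, where the $\nu v_\beta$ are lifted equivariantly to $M$. These classes are interior to $\calK$ by the definition of a configuration, so they are ample.

By Lemma~\ref{L:integral}, the number in (i) is a multiple of the integral of the odd function $\xi(x)\theta(\xi)w(\xi)$, so it vanishes. Next, omitting $H_{(\beta,\pm)}$ from the product replaces $\theta(\xi)$ by
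\[
\theta(\xi)\,\frac{1\mp\ii\,\xi(v_\beta)}{1+\xi(v_\beta)^2},
\]
and odd terms again integrate to zero. Thus the integer valued form $-(x\cdot y\cdot\prod_{l\neq j}H_l)$ equals $\gamma\nu^{d-2}Q_0(x,y)$ for $j=0$, and $\gamma\nu^{d-2}Q_\beta(x,y)$ for $j=(\beta,\pm)$.

The configuration is adapted to $b$, so (ii) has a solution in positive real numbers $c_j$. Averaging over $\Gamma$ makes the solution invariant. The invariant solutions are those of a linear system with rational coefficients, so there is a positive rational one.
\end{proof}

\section{Cyclic covers} \label{S:covers}

Fix a finite $\Gamma$-stable generating set $\Sigma$ of $\Lambda$. Fix a multiple $h$ of $\eta$ such that $h$ and all the classes $h\pm\lambda$, for $\lambda\in\Sigma$, are very ample. We replace the $H_j$ by a common multiple, and rescale the $c_j$ accordingly, so that
\begin{equation} \label{E:positivity}
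H_j=3H_j',\quad\text{where }H_j',\ \ H_j'-h\ \text{ and }\ K_W+\sum_{j\in I} H_j\ \text{ are very ample,}
\end{equation}
and $(H'_j)$ is an equivariant family. It is important that these choices are made before the degree of the cover is chosen. Call an integer $N$ \defi{admissible} if $N=1$ or $N>2|\Sigma|$.

\begin{prop} \label{P:cover}
For each admissible $N$ there are a normal projective variety $W'$ over $k$ and a finite morphism $\pi\colon W'\to W$ of degree $N$ with the following properties.
\begin{enumerate}
\item $W'$ is Gorenstein with quotient singularities, and $K_{W'}=\pi^*(K_W+(N-1)h)$. Outside a closed set of codimension at least $3$, each singular point of $W'_{\kbar}$ is \'etale locally of the form $\{y^N=u_1u_2\}\times\Aff^{d-2}$.
\item Each $\pi^*H_j'$ is very ample.
\item The map $\pi_*\colon\Cl(W'_{\kbar})\to\Lambda$ is surjective with finite kernel, and $Nx-\pi^*\pi_*x$ is torsion for every $x\in\Cl(W'_{\kbar})$.
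\end{enumerate}
\end{prop}
\begin{proof}
For $N=1$ take $W'=W$. Otherwise, let $\delta_1,\dots,\delta_N$ be the equivariant family consisting of the classes $h\pm\lambda$, for $\lambda\in\Sigma$, and of $N-2|\Sigma|$ copies of $h$. These classes are very ample, they generate $\Lambda$, and their sum is $Nh$. By Remark~\ref{R:descent} and Bertini's theorem, there is a $k$-rational tuple of sections $q_i$ of $\OO(\delta_i)$ whose divisors $D_i$ are smooth and irreducible and cross normally. Let $W'$ be the hypersurface
\[
y^N=q_1\cdots q_N
\]
in the total space of $\OO(h)$. It is defined over $k$ and is totally ramified over $D=\bigcup D_i$. We have $\pi_*\OO_{W'}=\bigoplus_{i=0}^{N-1}\OO(-ih)$; see \cite[\S3]{EV92} for such covers.

\'Etale locally near $\pi^{-1}(D)$, the variety $W'$ is the product of an affine space with $\{y^N=u_1\cdots u_c\}$, where $c$ is the number of $D_i$ through the point. The latter is the quotient of $\Aff^c$, with coordinates $u_i^{1/N}$, by the group of $c$-tuples of $N$-th roots of unity with product $1$. So $W'$ is normal, and it is geometrically connected because it is totally ramified somewhere. Part (i) follows from this description and adjunction.

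For (ii), note that $\OO(-h)$ generates $\pi_*\OO_{W'}$ as an algebra. By \eqref{E:positivity}, the sections in $H^0(\OO(H_j'))\oplus y\,H^0(\OO(H_j'-h))$ therefore embed $W'$.

For (iii) we may work over $\CC$, by \S\ref{SS:Lefschetz}. Since $\pi$ is totally ramified over $D$, the sheaf $\pi_*\CC$ is the sum of the constant sheaf and the extension by zero of a local system on $W-D$. The variety $W-D$ is smooth and affine of dimension $d\geq4$, so the compactly supported cohomology of this local system vanishes in degrees less than $d$. Hence
\[
H^2(W',\QQ)=\pi^*H^2(W,\QQ).
\]
We have $H^1(W,\OO)=0$ because $\Pic(W)$ is finitely generated. Kodaira vanishing then gives $H^1(W',\OO)=0$, so $\Pic(W')$ injects into $H^2(W',\ZZ)$. Moreover $W'$ is $\QQ$-factorial by (i). So $\Cl(W')\otimes\QQ$ has finite dimension, and the covering group acts trivially on it.

It follows that $\Cl(W')$ is finitely generated. As $\pi^*\pi_*x$ is the sum of the conjugates of $x$ under the covering group, it equals $Nx$ up to torsion. In particular $\pi_*$ has finite kernel. Finally, the reduced preimage of $D_i$ maps isomorphically to $D_i$, so the image of $\pi_*$ contains every $\delta_i$.
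\end{proof}

\section{Families of curves} \label{S:curves}

In this section $k$ is a finitely generated subfield of $\CC$. Fix an admissible $N$, a cover $\pi\colon W'\to W$ as in Proposition~\ref{P:cover}, and positive integers $(e_j)_{j\in I}$ that are constant on $\Gamma$-orbits.

Let $E_j=\Sym^3H^0(W'_{\kbar},\pi^*H_j')$ be the space of cubic forms for the embedding given by $\pi^*H_j'$. It defines a very ample linear system of class $\pi^*H_j$. By Remark~\ref{R:descent}, we may regard
\[
E=\bigoplus_{j\in I}E_j\qquad\text{and}\qquad\calE=\bigoplus_{j\in I}E_j\otimes H^0(\PP^1,\OO(e_j))
\]
as affine spaces over $k$. A point $F$ of $E$ has a zero scheme $C_F\subseteq W'$. A point $s$ of $\calE$ has a zero scheme $X_s\subseteq W'\times\PP^1$, whose fiber over $t\in\PP^1$ is $C_{s(t)}$.

By Bertini's theorem, a general $C_F$ is a curve contained in $W'_\sm$. Its genus is at least $2$, by adjunction and \eqref{E:positivity}. A general $X_s$ is a normal surface, and $X_s^\circ=X_s\cap(W'_\sm\times\PP^1)$ is a smooth open subset of it with finite complement. Our goal is the following.

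\begin{prop} \label{P:surface}
There is a point $s\in\calE(k)$ such that $X=X_s$ is a surface as just described and:
\begin{enumerate}
\item every geometric fiber of $X\to\PP^1$ is integral of dimension $1$;
\item the restriction map $\Cl(W'_{\kbar}\times\PP^1)\to\Cl(X_{\kbar})$ is bijective;
\item the fiber over $t=0$ is smooth, and its Jacobian has geometric endomorphism ring $\ZZ$.
\end{enumerate}
\end{prop}

\subsection{Fibers and divisor classes}

\begin{lemma} \label{L:fibers}
For general $s$, every geometric fiber of $X_s\to\PP^1$ is integral of dimension $1$.
\end{lemma}
\begin{proof}
Impose the $d-1$ equations of $C_F$ one at a time. Since $W'$ is Cohen--Macaulay, so is every intersection of the expected dimension. Such an intersection is integral as soon as it is irreducible and generically reduced. By Theorem~\ref{T:Benoist}, at each step the equations that destroy this property have codimension at least $2$. So the set of $F$ for which $C_F$ is not integral of dimension $1$ has codimension at least $2$ in $E$.

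For each $t$, evaluation at $t$ is a surjective linear map $\calE\to E$. The pairs $(s,t)$ with a bad fiber thus have codimension at least $2$ in $\calE\times\PP^1$, and they do not dominate $\calE$.
\end{proof}

\begin{lemma} \label{L:NL}
The points $s\in\calE(\CC)$ for which $\Cl(W'_\CC\times\PP^1)\to\Cl(X_s)$ is bijective are Zariski dense.
\end{lemma}
\begin{proof}
Choose all the equations but one successively and generally. They define a normal Gorenstein threefold $Y$ with rational singularities, and $\Cl(W'_\CC\times\PP^1)\cong\Cl(Y)$ by Theorem~\ref{T:RS}(i). Embed $Y$ by the remaining linear system. By adjunction, $\omega_Y(1)$ is the restriction of
\[
\pi^*\OO\Bigl(K_W+\sum_j H_j+(N-1)h\Bigr)\boxtimes\OO_{\PP^1}\Bigl(\sum_je_j-2\Bigr).
\]
This is globally generated, by \eqref{E:positivity} and because $|I|\geq3$. Now apply Theorem~\ref{T:RS}(ii).
\end{proof}

\subsection{Endomorphisms}

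For hyperplane sections of smooth surfaces, results like the next one are classical; see \cite{Mor76, CvdG92}. We adapt the usual argument by correspondences to our singular situation.

\begin{lemma} \label{L:End}
The points $F\in E(\CC)$ for which $C_F$ is a curve with $\End(\Jac C_F)=\ZZ$ are Zariski dense.
\end{lemma}
\begin{proof}
Choose all the equations but one generally. They define a normal surface $S\subseteq W'_\CC$. By Proposition~\ref{P:cover}(i), its singular points, if any, are of the form $y^N=u_1u_2$. By Theorem~\ref{T:RS}(i), the group $\Cl(S)$ is finitely generated. Embed $S$ by the remaining linear system. Let $\PP^\vee$ be the space of hyperplanes in the span of $S$, let $K$ be its function field, and let $C\subseteq (S_\sm)_K$ be the generic hyperplane section. It suffices to show that $\End(\Jac C_{\overline K})=\ZZ$, since the same then holds for a very general complex hyperplane.

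We first show that all endomorphisms are defined over $K$. A singular hyperplane section either passes through a singular point of $S$ or comes from a point of the dual variety. A general hyperplane through a singular point cuts out a node there, since the quadratic part of $y^N-u_1u_2$ is nondegenerate on a general plane. By Bertini's theorem this section is smooth elsewhere. If the dual variety is a hypersurface, it thus differs from the hyperplanes in $\PP^\vee$ defined by the singular points. By reflexivity \cite[Chapter 1]{GKZ94}, its general point gives a section with one node and no other singularity.

So $\Jac C$ has semistable reduction along every prime divisor of $\PP^\vee$, and the inertia groups act unipotently on its Tate module \cite[\S7.4 and \S9.4]{BLR90}. They act on $\End(\Jac C_{\overline K})$ both unipotently and through a finite group, hence trivially. The field of definition of the endomorphisms is thus unramified in codimension $1$ over $\PP^\vee$. By purity it equals $K$.

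Consequently, every endomorphism has a nonzero multiple induced by a divisor on $C\times_KC$. Consider the variety of triples consisting of two distinct points of $S_\sm$ and a hyperplane through both. It is a projective bundle over the complement of the diagonal in $S_\sm\times S_\sm$. Its Picard group is therefore generated by $\Pic(S_\sm\times S_\sm)$ and $\OO_{\PP^\vee}(1)$. Since a resolution of $S$ has $H^1(\OO)=0$, the group $\Pic(S_\sm\times S_\sm)$ is generated by pullbacks from the factors.

The generic fiber of this variety over $\PP^\vee$ is the complement of the diagonal in $C\times_KC$. Hence $\Pic(C\times_KC)$ is generated by the diagonal and by pullbacks from the factors. These induce the endomorphisms $1$ and $0$, so $\End(\Jac C_{\overline K})$ has rank $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:surface}}

Let $U\subseteq\calE$ be a dense open set, defined over $k$, over which $X_s$ is general in the sense described before the proposition, satisfies Lemma~\ref{L:fibers}, and has a smooth fiber $C_{s(0)}$. Let $\calX\to U$ be the universal surface, and let $\calX^\circ$ be the union of the $X_s^\circ$. Choose a projective resolution $\widetilde\calX\to\calX$ that is an isomorphism over $\calX^\circ$ and for which $\Delta=\widetilde\calX-\calX^\circ$ is a normal crossings divisor. After shrinking $U$, we may assume that $\widetilde\calX$ is smooth over $U$ and that $\Delta$ has relative normal crossings.

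Apply Lemma~\ref{L:specialization} to the two families $\widetilde X_s$ and $C_{s(0)}\times C_{s(0)}$, and let $s\in U(k)$ be the resulting point. Part (i) holds by the choice of $U$.

By Lemma~\ref{L:NL} there is an $s'\in U(\CC)$ for which restriction to $\Cl(X_{s'})$ is bijective. Then $\widetilde X_{s'}$ has first Betti number $0$, and hence so do all the fibers of $\widetilde\calX\to U$. For every $u\in U(\CC)$, the group $\Cl(X_u)$ is therefore the image of $\NS(\widetilde X_u)$ in
\[
G_u=H^2(\widetilde X_u,\ZZ)/\langle\text{components of }\Delta_u\rangle .
\]
The groups $G_u$ form a local system. A class in $\Cl(W'_\CC\times\PP^1)$ gives a line bundle on $\calX^\circ_\CC$, which extends to $\widetilde\calX_\CC$. So its restrictions to the $X_u$ form a global section of this local system. Parallel transport from $s$ to $s'$ thus gives maps
\[
\Cl(W'_\CC\times\PP^1)\longrightarrow\Cl(X_{s,\CC})\hookrightarrow\Cl(X_{s'})
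\]
whose composite is the restriction map. The composite is bijective, so the first map is bijective too. By \S\ref{SS:Lefschetz} the same holds over $\kbar$, which proves (ii).

The Picard number of the square of a curve is $2$ plus the rank of the endomorphism ring of its Jacobian. By Lemma~\ref{L:End}, some complex fiber of the second family has Picard number $3$. The fiber at $s$ then has Picard number at most $3$, which proves (iii). \qed

\section{Proofs of Theorems~\ref{T:lattice} and~\ref{T:group}} \label{S:proofs}

\subsection{The Mordell--Weil group and its pairing}

We return to an arbitrary field $k$ of characteristic $0$. The group $\Gamma$ acts on $M$ through $\Gal(K/k)$ for some finite Galois extension $K/k$. There are a finitely generated subfield $k_0\subseteq k$ and a Galois extension $K_0/k_0$ with $K_0\otimes_{k_0}k=K$. So $(M,b)$ is defined over $k_0$. We embed $k_0$ in $\CC$ and carry out the constructions of \S\ref{S:ambient}--\S\ref{S:curves} over $k_0$. The numbers $c_j$ are normalized as in \S\ref{S:covers}.

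\begin{prop} \label{P:main}
Let $N$ be admissible, and let $n\geq1$ be an integer such that every $nc_j$ is an integer. There is a curve over $k(t)$ whose Jacobian $J$ has geometric endomorphism ring $\ZZ$, together with a surjection of $\Gamma$-modules
\[
\varphi\colon J(\kbar(t))\to M
\]
with finite kernel such that
\[
\langle x,y\rangle=\frac nN\,b(\varphi(x),\varphi(y)).
\]
If $N=1$, then $\varphi$ is bijective.
\end{prop}
\begin{proof}
Apply Proposition~\ref{P:surface} over $k_0$ with $e_j=nc_j$, and extend scalars to $k$. By \S\ref{SS:Lefschetz}, the resulting surface $X$ still has properties (i)--(iii). Let $C$ be the generic fiber of $X\to\PP^1$, and let $J$ be its Jacobian. By (iii), $J$ has good reduction at $t=0$. Its geometric endomorphism ring injects into that of the reduction, and so equals $\ZZ$.

Let $\mathfrak f$ be the class of a fiber over $\PP^1$, so that $\Cl(W'_{\kbar}\times\PP^1)=\Cl(W'_{\kbar})\oplus\ZZ\mathfrak f$. By (i), every vertical prime divisor of $X_{\kbar}$ has class $\mathfrak f$. Hence (ii) gives $\Gamma$-equivariant isomorphisms
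\[
\Pic(C_{\kbar(t)})\cong\Cl(X_{\kbar})/\ZZ\mathfrak f\cong\Cl(W'_{\kbar}).
\]
The degree of $x\in\Cl(W'_{\kbar})$ on $C$ is $\pi_*x\cdot\prod_jH_j$. Since $\eta$ is ample, Proposition~\ref{P:ambient}(i) shows that this vanishes exactly when $\pi_*x\in M$. Thus $J(\kbar(t))=\pi_*^{-1}(M)$, and we let $\varphi$ be the restriction of $\pi_*$. By Proposition~\ref{P:cover}(iii) it is surjective with finite kernel, and it is bijective when $N=1$.

It remains to compute the pairing. Let $\widetilde X$ be the minimal resolution of $X_{\kbar}$, and let $\rho\colon\widetilde X\to W_{\kbar}$ be the natural map. For $x\in J(\kbar(t))$ put
\[
D_x=\frac1N\,\rho^*\varphi(x)\in\Pic(\widetilde X)\otimes\QQ .
\]
By Proposition~\ref{P:cover}(iii), this class extends $x$. It has degree $0$ on the exceptional curves, which $\rho$ contracts, and on every full fiber. Each fiber has just one component that is not exceptional, so $D_x$ is orthogonal to all components of all fibers. It is therefore a class of the kind used in \S\ref{SS:height}.

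The class of $X$ in $W'\times\PP^1$ is $\prod_j(\pi^*H_j+e_j\mathfrak f)$, and $\pi$ has degree $N$. Using Proposition~\ref{P:ambient}(ii), we find
\[
\langle x,y\rangle=-(D_x\cdot D_y)
=-\frac{N}{N^2}\sum_{j\in I}e_j\Bigl(\varphi(x)\cdot\varphi(y)\cdot\prod_{l\neq j}H_l\Bigr)
=\frac nN\,b(\varphi(x),\varphi(y)). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:group}}
Apply Proposition~\ref{P:main} with $N=1$, where $n$ is any common multiple of the denominators of the $c_j$. \qed

\subsection{Proof of Theorem~\ref{T:lattice}}
Take $(M,b)$ to be the Galois lattice $L$. Choose a common multiple $n>2|\Sigma|$ of the denominators of the $c_j$, and apply Proposition~\ref{P:main} with $N=n$. The group $J(\kbar(t))$ is then finitely generated. Since $L$ is torsion free, the finite kernel of $\varphi$ is the whole torsion subgroup. So $\varphi$ induces a $\Gamma$-equivariant isomorphism
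\[
J(\kbar(t))/J(\kbar(t))_\tors\cong L,
\]
and it takes the height pairing to $b$. \qed

\end{document}
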